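\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\P{{\bf P}}
\def\E{{\bf E}}
\def\G{{\mathcal G}}
\def\PGW{\mathsf{PGW}}

\title{A Short Proof that the Tree Entropy of the\\ Erd\H{o}s-R\'enyi Giant Component\\ is Increasing and Analytic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(c)$ be the exponential growth rate, per vertex, of the number of
spanning trees of the giant component of $\G(n,c/n)$. Lyons, Peled and Schramm
proved that $f$ is strictly increasing and $C^\infty$ on $(1,\infty)$, with an
explicit lower bound on $f'$. We give a short proof of a stronger statement:
$f$ is real analytic and $f'(c)>(c-1)/c^2$. The inequality comes from counting
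the edges that a spanning tree omits. Analyticity comes from one lemma: random
walk on a supercritical Poisson Galton-Watson tree is exponentially unlikely
to visit many vertices and then return to the root.
\end{abstract}

\section{Introduction}

Write $\tau(G)$ for the number of spanning trees of a finite connected graph
$G$. In the random graph $\G(n,c/n)$, each of the possible edges on $n$
vertices is present independently with probability $c/n$. For $c>1$, let
$q=q(c)$ be the solution in $(0,1)$ of
\begin{equation}\label{e.q}
q=e^{-c(1-q)}\,,
\end{equation}
and put $\theta:=1-q$. Erd\H{o}s and R\'enyi \cite{ER} showed that with
probability tending to 1, the largest component $G_n$, called the
{\bf giant component}, has $(\theta+o(1))n$ vertices, and every other
component has $o(n)$.

Let $\PGW(c)$ denote the law of a Galton-Watson tree $T$ with root $o$ and
Poisson($c$) offspring. This tree is infinite with probability $\theta$, and
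its law given that event is denoted $\PGW^*(c)$. Lyons
\cite[Theorem 3.2 and Example 3.17]{L05} proved that
$|V(G_n)|^{-1}\log\tau(G_n)$ converges in probability to the {\bf tree entropy}
\begin{equation}\label{e.f}
f(c):=\int\Big(\log\deg_T(o)-\sum_{k\ge1}\frac1k\,p_k(o;T)\Big)\,d\PGW^*(c)\,,
\end{equation}
where $p_k(o;T)$ is the $k$-step return probability of simple random walk. He
asked whether $f$ is strictly increasing and real analytic. The main theorem
of Lyons, Peled and Schramm \cite[Theorem 1.1]{LPS} states that $f$ is
strictly increasing and $C^\infty$ on $(1,\infty)$, with
$f'(c)>(c-1)e^{-cq}/c^2$. Since $e^{-cq}<1$, that theorem is contained in the
following one.

\begin{theorem}\label{t.main}
On $(1,\infty)$, the function $f$ is real analytic and satisfies
$$
f'(c)>\frac{c-1}{c^2}\,.
$$
\end{theorem}

To our knowledge, analyticity was not known before.

The proof in \cite{LPS} has three parts. First, $\PGW^*(c)$ is shown to be
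stochastically increasing in $c$, using a theorem of Luczak and Winkler
\cite{LW} on growing uniform random trees. Second, return probabilities are
compared along the resulting coupling. (A general inequality of Lyons
\cite{L10} can replace this part, but it still requires the domination and
gives no bound on $f'$.) Third, smoothness is deduced from Piau's bound
$\exp(-ak^{1/6})$ on the mean of $p_k(o;T)$ \cite{Piau}. Heydenreich, M\"uller
and Terveer \cite{HMT} recently improved the exponent to the optimal $1/3$ by
an isoperimetric argument.

We use none of these results. Apart from the Erd\H{o}s-R\'enyi theorem and the
limit \eqref{e.f}, we need only textbook facts. For smoothness, we group the
closed walks in \eqref{e.f} by the number of vertices they visit, in place of
their length. In that variable the decay is exponential and is easy to prove
(Section~\ref{s.return}), and analyticity follows at once
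(Section~\ref{s.smooth}). For the derivative, we work in the finite graph.
Two counting inequalities bound $f$ from above and $(\theta f)'$ from below,
and together they bound $f'$ from below (Section~\ref{s.deriv}).

The domination theorem of \cite{LPS} is of interest in its own right. In
Section~\ref{s.dom}, which is not needed for Theorem~\ref{t.main}, we give it a
short proof that avoids \cite{LW}.

\section{Return Probabilities}\label{s.return}

Under $\P_c$, let $T$ have the unconditioned law $\PGW(c)$, with the children
of each vertex numbered, and let $(X_k)$ be simple random walk on $T$ from
$o$. (If $o$ is isolated, the walk stays there.) Let $R_k$ be the number of
distinct vertices among $X_0,\dots,X_k$.

\begin{lemma}\label{l.range}
For every $c>1$, there are $A,a>0$ such that for all $r\ge1$,
$$
\P_c[X_k=o\text{ and }R_k=r\text{ for some }k]\le Ae^{-ar}\,.
$$
\end{lemma}

We use the classical fact that a $\PGW(\lambda)$ tree with $\lambda>1$ is
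transient with positive probability \cite{LP}. (If $W_v$ is the martingale
limit for the subtree at $v$, then sending $\lambda^{-|v|}W_v$ into each $v$
defines a flow of mean strength 1 and mean energy
$\E[W_o^2]\sum_{j\ge1}\lambda^{-j}<\infty$.)

The idea is to cut $T$ into supercritical pieces, each of which gives the walk
an independent chance of getting lost. We drive the walk by lists of
instructions, as in \cite{Wilson}. Coupled walks on disjoint subtrees are also
used to create independence in \cite{CHK}, and related estimates for
regenerations appear in \cite{Piau,DGPZ}.

\begin{proof}
Choose $\epsilon>0$ with $\lambda:=c(1-\epsilon)>1$, and {\bf mark} each
vertex other than $o$ independently with probability $\epsilon$. The
{\bf block} of a marked vertex $v$ consists of $v$ and all vertices that can be
reached from $v$ by stepping repeatedly to unmarked children. It is a
$\PGW(\lambda)$ tree.

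Independently of the marks, give each vertex an infinite list of independent,
uniformly chosen neighbors. The walk $X$ always leaves a vertex by the first
unused entry of its list. For a marked vertex $v$, define an auxiliary walk
that starts at $v$ and reads the same lists from their beginnings, but skips
every entry that points to a marked child. Call $v$ a {\bf trap} if this walk
never reaches the parent of $v$. Until it does so, it is simple random walk on
the block of $v$ with that parent attached. By transience, $v$ is a trap with
some probability $\delta>0$.

Once $X$ visits a trap $v$, it never returns to $o$. Otherwise, take the path
of $X$ from its first visit to $v$ until its next visit to the parent of $v$,
and erase the excursions from the block into subtrees of marked children. Each
such excursion ends where it began, since $T$ is a tree. What remains is the
auxiliary walk, which therefore reaches the parent of $v$, a contradiction.

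Let $v_1,v_2,\dots$ be the marked vertices visited by $X$, in order of first
visit. Whether $v$ is a trap is determined by the subtree at $v$, the lists in
that subtree, and the marks strictly below $v$. These data are independent of
the event that $v_j=v$ and none of $v_1,\dots,v_{j-1}$ is a trap. Indeed, $X$
does not use them before it reaches $v$, and the blocks of $v_1,\dots,v_{j-1}$
are disjoint from the subtree at $v$. By induction,
$$
\P_c[v_j\text{ exists and none of }v_1,\dots,v_j\text{ is a trap}]
\le(1-\delta)^j\,.
$$
Finally, the marks are independent of $(T,X)$. So, given that $X$ visits at
least $r$ vertices, the number of marks on the first $r$ of them is binomial
with parameters $(r-1,\epsilon)$. The probability in the lemma is thus at most
$$
\P[\mathrm{Bin}(r-1,\epsilon)<\epsilon r/2]+(1-\delta)^{\epsilon r/2}\,,
$$
and both terms decay exponentially in $r$.
\end{proof}

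\section{Smoothness}\label{s.smooth}

We now prove that $f$ is analytic. As in \cite[Section 4]{LPS}, we sum over
what the walk sees of the tree. The step from exponential decay to analyticity
is familiar from percolation \cite{Kesten,HH}.

Let $S_k$ be the total number of children of the $R_k$ vertices visited by
time $k$. Exactly $S_k-R_k+1$ of these children are unvisited, so $S_k\ge R_k$
if $T$ is infinite. For $s\ge r\ge1$, let $B_{k,r,s}$ be the event that
$X_k=o$, $R_k=r$ and $S_k=s$.

Partition $B_{k,r,s}$ according to the path $X_0,\dots,X_k$ and the number of
children of each vertex on it. The probability of each part is $e^{-cr}c^s$
times a factor that does not depend on $c$. Hence
$$
\sum_{k\ge1}\frac1k\,\P_c[B_{k,r,s}]=w_{r,s}\,e^{-cr}c^s
$$
for some $w_{r,s}\ge0$ not depending on $c$. Given any one part, the unvisited
children have independent $\PGW(c)$ subtrees, so $T$ is infinite with
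probability $1-q^{s-r+1}$. Thus \eqref{e.f} becomes
\begin{equation}\label{e.series}
\theta f(c)=\sum_{j\ge1}\frac{e^{-c}c^j}{j!}(1-q^j)\log j
-\sum_{s\ge r\ge1}w_{r,s}\,e^{-cr}c^s\,(1-q^{s-r+1})\,.
\end{equation}

Fix $c>1$, take $A,a$ from Lemma~\ref{l.range}, and put $\rho:=1+a/c$. We
claim that
\begin{equation}\label{e.coef}
w_{r,s}\,e^{-cr}c^s\le\sqrt A\,s^2\rho^{-s/2}\qquad(s\ge r\ge1)\,.
\end{equation}
The left side is at most $\E_c[N]$, where $N$ is the number of times $k\ge1$
at which $B_{k,r,s}$ occurs. At such a time, $\deg_T(o)\le s$, and some
unvisited vertex lies within distance $r$ of $o$. The effective conductance
from $o$ to the unvisited vertices is then at least $1/r$. So with conditional
probability at least $1/(rs)$, the walk finds a new vertex before it next
returns to $o$, after which no further time is counted. Therefore
$\E_c[N]\le s^2\,\P_c[N>0]$.

Lemma~\ref{l.range} gives $\P_c[N>0]\le Ae^{-ar}$. Also, each newly visited
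vertex has a Poisson($c$) number of children, independently of what the walk
saw earlier. By Markov's inequality,
$$
\P_c[N>0]\le\P[\mathrm{Poisson}(cr)=s]\le e^{cr(\rho-1)}\rho^{-s}
=e^{ar}\rho^{-s}\,.
$$
The geometric mean of these two bounds is $\sqrt A\,\rho^{-s/2}$, which proves
\eqref{e.coef}.

Since $cq<1$ (a standard fact, also contained in Lemma~\ref{l.dual}), the
implicit function theorem applied to \eqref{e.q} extends $q$ holomorphically
to a disc about $c$ on which $|q|<1$. For complex $z$ and $r\le s$, we have
$$
|e^{-zr}z^s|\le e^{-cr}c^s\,e^{2|z-c|s}\,.
$$
By \eqref{e.coef}, the second series in \eqref{e.series} converges uniformly
on a small enough disc about $c$, and the first one clearly does too. Their
sums are holomorphic there, and $\theta\ne0$, so $f$ is analytic at $c$.

\section{Derivative}\label{s.deriv}

For a finite graph $H$, not necessarily connected, let $\tau(H)$ be the number
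of {\bf maximal forests}, that is, of ways to choose a spanning tree in each
component. Let $m=m(H)$ be the number of edges that lie on cycles. Every
maximal forest omits the same number of edges, namely,
$$
\ell=\ell(H):=|E(H)|-|V(H)|+\#\{\text{components of }H\}\,.
$$

\begin{lemma}\label{l.count}
With both right sides read as $0$ when $H$ is a forest,
$$
\log\tau(H)\le\ell\Big(1+\log\frac m\ell\Big)
\qquad\text{and}\qquad
\sum_{xy\in E(H)}\log\frac{\tau(H)}{\tau(H-xy)}\ge m\log\frac m\ell\,.
$$
\end{lemma}

\begin{proof}
Only edges on cycles can be omitted, so
$\tau(H)\le\binom m\ell\le(em/\ell)^\ell$. Deleting an edge that is on no
cycle leaves $\tau$ unchanged. For each of the other $m$ edges,
$\tau(H-xy)/\tau(H)$ is the fraction of maximal forests that omit $xy$. These
fractions sum to $\ell$, so their product is at most $(\ell/m)^m$.
\end{proof}

We also need elementary bounds on the dual parameter $\mu=\mu(c):=cq$.

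\begin{lemma}\label{l.dual}
For $c>1$, we have $2-c<\mu\le3/D$, where $D:=1+c+c^2$.
\end{lemma}

\begin{proof}
Put $x:=c\theta/2=(c-\mu)/2$. Then $q=e^{-2x}$ by \eqref{e.q}, whence
\begin{equation}\label{e.param}
c=\frac{xe^x}{\sinh x}\,,\qquad\mu=\frac{xe^{-x}}{\sinh x}\,,\qquad
c+\mu=2x\coth x>2\,.
\end{equation}
Moreover, $1/(c\mu)=(\sinh x)^2/x^2\ge1+x^2/3$. In particular $\mu\le1/c$, so
$x\ge(c-1/c)/2\ge(c-1)/\sqrt c$. It follows that
$1/\mu\ge c+(c-1)^2/3=D/3$.
\end{proof}

Now take $H=\G(n,c/n)$ and set $F_n(c):=n^{-1}\E\log\tau(H)$. Given that a
fixed pair $xy$ is an edge, the law of $H-xy$ is within $c/n$ of that of
$\G(n,c/n)$ in total variation. By the Erd\H{o}s-R\'enyi theorem and the
symmetry among vertices, this edge lies in $G_n$ with probability
$1-q^2+o(1)$, on a cycle of $G_n$ with probability $\theta^2+o(1)$, and on a
cycle outside $G_n$ with probability $o(1)$. Since $\ell\le m$ and
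$\log\tau\le m$ for every graph, the components other than $G_n$ contribute
$o(n)$ to the means of $m$, $\ell$ and $\log\tau$. Therefore
$$
\frac{\E m}n\to\frac{c\theta^2}2=\theta\,\frac{c-\mu}2\,,\qquad
\frac{\E\ell}n\to\frac{c(1-q^2)}2-\theta=\theta\,\frac{c+\mu-2}2\,,
$$
and $F_n(c)\to\theta f(c)$. For the last limit, uniform integrability follows
from $0\le\log\tau(H)\le|E(H)|$.

Differentiating in the edge probability (the Margulis-Russo formula) gives
$$
cF_n'(c)=\frac1n\,\E\sum_{xy\in E(H)}\log\frac{\tau(H)}{\tau(H-xy)}\ge0\,.
$$
The right sides in Lemma~\ref{l.count} are, respectively, concave and convex
functions of $(m,\ell)$. When taking expectations, we may thus replace
$(m,\ell)$ by $(\E m,\E\ell)$, by Jensen's inequality. Put
$$
t:=\frac{1-\mu}{c-1}\,,\qquad
L:=\log\frac{c-\mu}{c+\mu-2}=\log\frac{1+t}{1-t}\,.
$$
Lemma~\ref{l.dual} gives $0<t<1$, so $L>2t$. Letting $n\to\infty$, we obtain
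\begin{equation}\label{e.two}
f\le\frac{c+\mu-2}2\,(1+L)
\qquad\text{and}\qquad
c\,(\theta f)'\ge\theta\,\frac{c-\mu}2\,L\,.
\end{equation}
For the second inequality, apply Fatou's lemma to $\int_c^{c+h}F_n'$, divide
by $h$, and let $h\downarrow0$.

It remains to combine these two bounds. Differentiating \eqref{e.q} gives
$c\theta'/\theta=\mu/(1-\mu)$, so
$$
cf'\ge\frac{c-\mu}2\,L-\frac\mu{1-\mu}\cdot\frac{c+\mu-2}2\,(1+L)
=\frac{(1+t-2\mu)L-\mu(1-t)}{2t}\,.
$$
By Lemma~\ref{l.dual}, $\mu\le3/D$ and hence $t\ge(c+2)/D>\mu$. The
coefficient of $L$ is therefore positive. Using $L>2t$, and then these bounds
on $\mu$ and $t$, we find that
\begin{align*}
cf'>1+t-\frac{3\mu}2-\frac\mu{2t}
&\ge1+\frac{2c-5}{2D}-\frac3{2(c+2)}\\
&=1-\frac1c+\frac{(c-1)^2(c+4)}{2c(c+2)D}>1-\frac1c\,.
\end{align*}
Theorem~\ref{t.main} is proved. \qed

\begin{remark}\label{r.one}
The value of $f'(1)$ was left open in \cite{LPS}. Since $\mu\le1/c$, we have
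$c+\mu-2\le(c-1)^2$. The first inequality in \eqref{e.two} then gives
$f(1+\epsilon)=O\big(\epsilon^2\log(1/\epsilon)\big)$. With $f(1):=0$, the
right derivative of $f$ at 1 is therefore 0.
\end{remark}

\section{Tree Domination}\label{s.dom}

For laws $\alpha,\beta$ of rooted trees, write $\alpha\preceq\beta$ if they
can be coupled so that the first tree embeds in the second, root to root.
Write $\alpha\preceq_h\beta$ if this holds for the trees cut off at height
$h$. Let $\PGW^*(1)$ be the weak limit of $\PGW^*(c)$ as $c\downarrow1$
\cite[Lemma 23]{AP}.

\begin{theorem}[{\cite[Theorem 1.2]{LPS}}]\label{t.dom}
$\PGW^*(c_1)\preceq\PGW^*(c_2)$ whenever $1\le c_1<c_2$.
\end{theorem}

We keep the plan of \cite{LPS}, which is to place the surplus finite branches
of the first tree inside the surplus infinite branches of the second. The
simplification is that the surplus finite branches are size-biased subcritical
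trees, and these visibly fit.

Let $Q_y$ be Poisson($y$), and let $Q_y^*$ be $Q_y$ conditioned to be
positive. Summands below are independent. The following weak form of a lemma
from \cite[Section 2]{LPS} suffices.

\begin{lemma}\label{l.poisson}
If $z>y>0$, then $Q_z^*$ stochastically dominates $Q_y^*+Q_{(z-y)/2}$.
\end{lemma}

\begin{proof}
For $k\ge1$, we have
$\P[Q_u^*>k]/\P[Q_u^*=k]=\sum_{j\ge1}u^jk!/(k+j)!\le(e^u-1)/2$. Hence
$$
\frac{\partial}{\partial u}\P[Q_u^*>k]
=\P[Q_u^*=k]-\frac{\P[Q_u^*>k]}{e^u-1}\ge\frac12\,\P[Q_u^*=k]\,.
$$
For $k\le0$, the first and last expressions both vanish. Thus, for every $k$,
the derivative of $u\mapsto\P[Q_u^*+Q_{(z-u)/2}>k]$, which is
$$
\sum_{j\ge0}\P[Q_{(z-u)/2}=j]
\Big(\frac{\partial}{\partial u}\P[Q_u^*>k-j]-\frac12\,\P[Q_u^*=k-j]\Big)\,,
$$
is non-negative on $(y,z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.dom}]
Call the subtrees at the children of the root {\bf branches}. By Poisson
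thinning and the identity $ce^{-c}=\mu e^{-\mu}$, a $\PGW^*(c)$ tree has
$Q^*_{c-\mu}$ branches of law $\PGW^*(c)$ and $Q_\mu$ branches of law
$\PGW(\mu)$, all independent. The finite branches form a Poisson process. Its
intensity at a tree $U$ with $|U|$ vertices is
$\nu_\mu(U):=\mu\,\PGW(\mu)(U)$, a constant multiple of
$(\mu e^{-\mu})^{|U|}$. Hence
$$
\sigma_\mu(U):=\frac{\partial}{\partial\mu}\nu_\mu(U)
=(1-\mu)\,|U|\,\PGW(\mu)(U)\,.
$$
Weighting $\PGW(\mu)$ by the size of generation $j$, whose mean is $\mu^j$,
produces a path of length $j$ from the root with an independent $\PGW(\mu)$
tree rooted at each of its vertices. (This is the usual spine construction,
since a size-biased $Q_\mu$ is $1+Q_\mu$; see \cite{AP,LP}.) So $\sigma_\mu$ is
the law of such a tree with $j$ chosen with probability $(1-\mu)\mu^j$. A
$\PGW^*(c)$ tree contains an infinite path with the same decorations: always
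step into the first infinite branch, and keep all the finite ones. Therefore
\begin{equation}\label{e.spine}
\sigma_{\mu(c)}\preceq\PGW^*(c)\,.
\end{equation}

We show by induction on $h$ that $\PGW^*(c_1)\preceq_h\PGW^*(c_2)$ for all
$1<c_1<c_2$, the case $h=0$ being trivial. Put $\mu_i:=\mu(c_i)$ and
$y_i:=c_i-\mu_i$. By \eqref{e.param}, $\mu$ decreases and $c+\mu$ increases
with $c$, so $0<\mu_1-\mu_2\le(y_2-y_1)/2$. We have
$$
\nu_{\mu_1}=\nu_{\mu_2}+\int_{\mu_2}^{\mu_1}\sigma_u\,du\,.
$$
Use the same Poisson process of intensity $\nu_{\mu_2}$ in both trees. The
first tree has $Q^*_{y_1}+Q_{\mu_1-\mu_2}$ further branches. The law of each
is either $\PGW^*(c_1)$ or a mixture of the $\sigma_{\mu(c)}$ with
$c\in[c_1,c_2]$. In both cases it is $\preceq_h\PGW^*(c_2)$, by
\eqref{e.spine} and the inductive hypothesis. The second tree has $Q^*_{y_2}$
further branches, of law $\PGW^*(c_2)$, and Lemma~\ref{l.poisson} lets us take
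them to be at least as numerous. Coupling the branches in independent pairs
gives $\PGW^*(c_1)\preceq_{h+1}\PGW^*(c_2)$.

Finally, take a subsequential weak limit of the couplings as $h\to\infty$. In
the limit there is an embedding up to every height, and hence a full embedding
by K\"onig's lemma. The same argument lets $c_1\downarrow1$.
\end{proof}

\section{Open Problems}

\begin{enumerate}
\item By Remark~\ref{r.one} and Theorem~\ref{t.main}, $f$ is not concave. It
is not convex either, since \eqref{e.f} gives $f(c)=O(\log c)$ as
$c\to\infty$. Does it have exactly one inflection point?
\item Is there an explicit formula for $f$? This was asked in \cite{L05}.
\end{enumerate}

\end{document}
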